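\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}

\title{$(T)$-structures over $F$-manifolds:\\ holomorphic classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} David and Hertling classified the $(T)$-structures over irreducible germs of $2$-dimensional $F$-manifolds up to formal isomorphisms. We classify them up to holomorphic isomorphisms. A formal normal form comes from a holomorphic $(T)$-structure if and only if it is Gevrey, of order $1$ over $I_2(m)$ and of order $2$ over $\mathcal N_2$. The only further invariant is a Gevrey matrix modulo convergent matrices and automorphisms of the normal form, and all its values occur. In arbitrary dimension we find the holomorphic classes inside each formal class, over every generically semisimple germ. If the germ is irreducible of dimension $n$ and its analytic spectrum has embedding dimension at most $n+1$, we complete both the formal and the holomorphic classification. Finally we show that no Borel rule produces unique holomorphic normal forms.

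\section{Introduction}

A $(T)$-structure over a manifold $M$ is a family of flat connections $d+z^{-1}\sum_iA_i(t,z)dt_i$ whose matrices $A_i$ are holomorphic at $z=0$. Such families underlie Frobenius manifolds and, more generally, $(TE)$-structures, in which one can also differentiate along $z$. Under the unfolding condition, a $(T)$-structure makes $M$ an $F$-manifold in the sense of \cite{HM}. This leads to the problem of finding all $(T)$-structures over a given germ of an $F$-manifold.

The irreducible germs of dimension two are $I_2(m)$, $m\geq3$, and $\mathcal N_2$. David and Hertling \cite{DH1} found formal normal forms for the $(T)$-structures over them. They asked for the holomorphic classification and expected it to be different. In \cite[Section 8]{DH2} they gave non-unique holomorphic normal forms over $I_2(m)$, and left open whether the formal normal form converges \cite[Remarks 8.3]{DH2}. The holomorphic classifications in \cite{DH2,DH3,He21} concern $(TE)$-structures of rank two, which are much more rigid.

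Here we solve the problem for $(T)$-structures. Let $G_s$ be the ring of series $\sum c_kz^k$ with $|c_k|\leq c^{k+1}(k!)^s$ for some $c$, and put
$$\mathcal X_{d,s}:=GL_d(\C\{z\})\backslash GL_d(G_s)/G_s^*.$$
To a $(T)$-structure we attach the coefficients of its formal normal form and the value at $t=0$ of a normalizing transformation. These invariants are complete, and their exact range is given in the last column below.
\begin{center}
\begin{tabular}{l|l|l}
germ & formal gauge classes & holomorphic gauge classes\\ \hline
$I_2(m)$ & $\C[[z]]^{m-3}$ & $G_1^{m-3}\times\mathcal X_{2,1}$\\
$\mathcal N_2$, type $r\geq1$ & $\C[[z]]^{r-1}$ & $G_2^{r-1}\times\mathcal X_{2,2}$\\
$\mathcal N_2$, type $0$ & one class & $\{X\in M_2(G_2):X^2=z\}/GL_2(\C\{z\})$\\ \hline
$M$ of dimension $n$ & $\C[[z]]^\mu$ & $G_1^\mu\times\mathcal X_{n,1}$
\end{tabular}
\end{center}
The type is defined in Section \ref{prelim}. The first three entries of the middle column are from \cite{DH1}, which also settles the one remaining isomorphism class over $\mathcal N_2$. In the last row $M$ is irreducible and generically semisimple, with analytic spectrum of embedding dimension at most $n+1$, and $\mu$ is a Milnor number. The factor $\mathcal X_{n,1}$ does not need the assumption on the embedding dimension. For $n\geq3$ we do not list the formal classes when that assumption fails, and we do not treat germs which are nowhere semisimple.

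Several ideas come from earlier work. The realization of the invariants rests on Proposition \ref{frame}, which removes $z$ from a divergent $(T)$-structure. Its convergent version is \cite[Theorem 5.1]{DH2}, and formal and non-archimedean versions for $(TE)$-structures are in \cite{HYZZ}. The idea that divergent Gevrey matrices parameterize holomorphic potentials is that of Domrin's local inverse scattering \cite{Do}, which concerns one variable and no turning point. Changing the basis at $t=0$ is the dressing action of the theory of harmonic maps, see \cite{DoHa}. Formal normal forms with $\mu$ parameters at a plane curve singularity go back to Colin de Verdi\`ere \cite{CdV}. Garay \cite{Ga} proved Gevrey estimates in such problems, and Hulek \cite{Hu} gave an analytic version of the Hanson--Russell reduction at a turning point. Proposition \ref{curve} is a statement of this kind, which we prove in the form we need.\\

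{\bf Structure of the paper.} Section \ref{prelim} fixes notation and recalls the formal classification. Section \ref{diff} contains the analysis. Theorems \ref{I2} and \ref{N2}, in Sections \ref{secI} and \ref{secN}, give the holomorphic classification over $I_2(m)$ and $\mathcal N_2$. Theorems \ref{general} and \ref{plane}, in Section \ref{secH}, treat arbitrary dimension. In Section \ref{secB} we prove that the quotients in the table cannot be replaced by lists of normal forms.

\section{Preliminary material}\label{prelim}

\begin{notation}
Let $t=(t_1,\dots,t_n)$. As in \cite{DH1}, $\C\{t,z]]$ is the ring of series $f=\sum_{k\geq0}f(k)z^k$ whose coefficients are holomorphic on a common neighbourhood of $0$. Thus $f(0)$ is the value at $z=0$. The restriction to $t=0$ is written $f|_0$. When $n=1$, a dot denotes $\partial_t$.

We call $f$ \emph{Gevrey of order $s$} if $|f(k)|\leq c^{k+1}(k!)^s$ on a common neighbourhood of $0$. The word \emph{Gevrey} alone means order $1$. Since $(k!)^2\leq(2k)!\leq4^k(k!)^2$, a series $f(t,z)$ is Gevrey of order $2$ if and only if $f(t,w^2)$ is Gevrey in $w$.
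\end{notation}

\subsection{$(T)$-structures}

We work with germs. A holomorphic, Gevrey or formal \emph{$(T)$-structure} of rank $d$ over $(\C^n,0)$ is a tuple $A=(A_1,\dots,A_n)$ of $d\times d$ matrices, with entries of the corresponding class, such that
\begin{equation}\label{flat}
z\partial_iA_j-z\partial_jA_i+[A_i,A_j]=0.
\end{equation}
The matrices $A_i(0)$ form its \emph{Higgs field}. A \emph{morphism} from $\tilde A$ to $A$ is a matrix $T$ with
\begin{equation}\label{mor}
z\partial_iT+A_iT-T\tilde A_i=0\quad(1\leq i\leq n).
\end{equation}
An invertible morphism is a \emph{gauge isomorphism}. In that case we write $\tilde A=A^T$, so that $A_i^T=T^{-1}A_iT+zT^{-1}\partial_iT$ and $(A^T)^S=A^{TS}$. Two $(T)$-structures are \emph{isomorphic} if one is gauge isomorphic to a pull-back of the other by a biholomorphic map of the base.

\subsection{$(T)$-structures and $F$-manifolds}

Let $M=((\C^n,0),\circ,e)$ be a germ of an $F$-manifold. A \emph{$(T)$-structure over $M$} is one of rank $n$ whose matrices $A_i(0)$ are simultaneously conjugate, over $\C\{t\}$, to the operators $\partial_i\circ$ on $\mathcal T_M$. This says that it satisfies the unfolding condition and induces $\circ$.

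The germ $M$ is irreducible if and only if the algebra $T_0M$ is local. The \emph{analytic spectrum} $L\subset T^*M$ is defined by the kernel of the map $\mathcal O_M[y_1,\dots,y_n]\to\mathcal T_M$, $y_i\mapsto\partial_i$. If $M$ is generically semisimple, $L$ is a reduced Lagrangian subvariety \cite[Theorem 3.2]{He02}.

The germs $I_2(m)$ and $\mathcal N_2$ have $e=\partial_1$ and $\partial_2\circ\partial_2=\varphi e$, where $\varphi=t_2^{m-2}$ and $\varphi=0$ respectively. Their automorphisms fix $t_1$. They send $t_2$ to $\lambda t_2$ with $\lambda^m=1$ for $I_2(m)$, and to any coordinate $\lambda(t_2)$ for $\mathcal N_2$. Put
$$C_2=\begin{pmatrix}0&\varphi\\1&0\end{pmatrix},\quad
D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
E=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$

\begin{thm}[{\cite[Theorems 16, 18, 19]{DH1}}]\label{DH}
A holomorphic $(T)$-structure over $I_2(m)$ or $\mathcal N_2$ is holomorphically gauge isomorphic to one with $A_1=\Id$ and $A_2=C_2+zfE$, where $f\in\C\{t_2,z\}$.

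i) Over $I_2(m)$, a formal gauge isomorphism brings $A_2$ to the form
\begin{equation}\label{nfI}
N_a=C_2+z\sum_{j=0}^{m-4}a_jt_2^j\,E,
\end{equation}
with unique $a_j\in\C[[z]]$.

ii) Over $\mathcal N_2$, the function $f(0)$ is a formal gauge invariant. If $f(0)=0$, the structure is holomorphically isomorphic to the one with $f=0$. Otherwise it is holomorphically isomorphic to one with $f(0)=t_2^r$, for a unique $r\geq0$. If $f(0)=t_2^r$, a formal gauge isomorphism brings $A_2$ to the form
\begin{equation}\label{nfN}
N_a=C_2+z\Bigl(t_2^r+z\sum_{j=0}^{r-2}a_jt_2^j\Bigr)E,
\end{equation}
with unique $a_j\in\C[[z]]$.
\end{thm}

A structure over $\mathcal N_2$ has \emph{type $r$} if $f(0)=t_2^r$. When $A_1=\tilde A_1=\Id$, relations (\ref{flat}) and (\ref{mor}) show that $A_2$, $\tilde A_2$ and $T$ do not depend on $t_1$. In dimension two we therefore write $t$ for $t_2$, and regard a $(T)$-structure as a single matrix $A(t,z)$ with $A(0)$ conjugate to $C_2$.

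\section{Differential equations}\label{diff}

\subsection{Gevrey estimates}

We use a variant of the modified Nagumo norms of \cite{CRSS}. For a polydisc $U$ centred at $0$, with radii $\rho_i$, and for $h\in\mathcal O(U)$, $f\in\mathcal O(U)[[z]]$, put
$$|h|_\tau=\sup_{\tau U}|h|,\qquad
\nu_k(h)=\sup_{1/2\leq\tau<1}(1-\tau)^k|h|_\tau,\qquad
\|f\|_\epsilon=\sum_k\nu_k(f(k))\frac{\epsilon^k}{k!}.$$
The series of finite norm form a Banach algebra $\mathcal B_\epsilon(U)$. A series is Gevrey if and only if it lies in one of these algebras. If $f\in\mathcal B_{\epsilon_0}(U)$ and $f(0)=0$, then $\|f\|_\epsilon=O(\epsilon)$. It follows that the Gevrey series form a local ring, stable under $\exp$. In particular $G_1$ and $G_2$ are discrete valuation rings with completion $\C[[z]]$.

The Cauchy estimate between $\tau$ and $\tau+(1-\tau)/(k+1)$ gives $\nu_{k+1}(\partial_ih)\leq3(k+1)\nu_k(h)/\rho_i$. Hence
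\begin{equation}\label{nagumo}
\|z\partial_if\|_\epsilon\leq(3\epsilon/\rho_i)\|f\|_\epsilon .
\end{equation}
A $\C$-linear map $\Lambda:\mathcal O(U)^p\to\mathcal O(U)^q$ is \emph{tame} if $|\Lambda h|_\tau\leq c|h|_\tau$ for all $\tau\in[1/2,1)$, with one constant $c$. Applied coefficientwise, it has norm at most $c$ on every $\mathcal B_\epsilon(U)^p$.

\begin{lem}\label{fix}
Let $\Lambda$ be tame, and let $P(u,v)$ be a vector of polynomials whose coefficients are Gevrey near $\overline U$. Assume that the constant terms, and the coefficients of the terms of degree one which do not involve $v$, vanish at $z=0$. Then the equation $u=\Lambda P(u,z\partial_1u)$ has a Gevrey solution with $u(0)=0$. If the coefficients are only formal, it has a formal solution with $u(0)=0$.
\end{lem}

\begin{proof}
On the set $\{u(0)=0,\ \|u\|_\epsilon\leq\sqrt\epsilon\}$ the right hand side has Lipschitz constant $O(\sqrt\epsilon)$, by (\ref{nagumo}). Its value at $u=0$ has norm $O(\epsilon)$. So it is a contraction of this set for small $\epsilon$. In the formal case the equation expresses $u(k)$ through $u(1),\dots,u(k-1)$.
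\end{proof}

\subsection{Gevrey and holomorphic $(T)$-structures}

The results of this subsection hold for any Higgs field.

\begin{prop}\label{frame}
Let $A$ be a Gevrey $(T)$-structure. There is a unique formal matrix $T$ such that $T|_0=\Id$ and $A^T$ is independent of $z$. This matrix is Gevrey, and $A^T$ is holomorphic.
\end{prop}

\begin{proof}
Let $\theta=\sum t_i\partial_i$ and $P=\sum t_iA_i$. A necessary condition is that $z\theta T+PT=TQ$ for a matrix $Q$ independent of $z$. Denote the homogeneous parts of degree $j$ in $t$ by $T_j,P_j,Q_j$. Then $T_0=\Id$, $P_0=Q_0=0$, and the condition reads
\begin{equation}\label{rec}
jzT_j-Q_j=-P_j+\sum_{0<l<j}(T_{j-l}Q_l-P_lT_{j-l})\qquad(j\geq1).
\end{equation}
This determines $Q_j$ and $T_j$ recursively.

Let $|\cdot|$ be the supremum of the operator norm on the unit polydisc. For $\xi>0$ put
$$[X]_j=\sum_k|X(k)|\frac{\xi^k}{(j+1)(j+2)\cdots(j+k)}.$$
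Comparing the denominators factor by factor gives $[XY]_{j+l}\leq[X]_j[Y]_l$. We have $|P_j(k)|\leq c^{j+k}k!$ for some $c$. So for small $\xi$ the numbers $\alpha_j:=[P_j]_{j-1}$ grow at most geometrically. The choice of the denominators gives the identity
$$\sigma_j:=[jzT_j-Q_j]_{j-1}=\xi[T_j]_j+|Q_j|.$$
Hence (\ref{rec}) implies
$$\sigma_j\leq\alpha_j+\xi^{-1}\sum_{0<l<j}\sigma_{j-l}(\sigma_l+\alpha_l).$$
Choose $x>0$ with $\alpha:=\sum_{j\geq1}\alpha_jx^j\leq\xi/6$. If one partial sum of $\sum\sigma_jx^j$ is at most $2\alpha$, the next one is at most $\alpha+6\alpha^2/\xi\leq2\alpha$. Thus $\sum\sigma_jx^j\leq2\alpha$. It follows that $Q$ converges and that
$$|T_j(k)|\leq x^{-j}\xi^{-k}\frac{(j+k)!}{j!}\leq(2/x)^j(2/\xi)^kk!.$$
So $T$ is Gevrey.

Put $\tilde A=A^T$, so that $\sum t_i\tilde A_i=Q$. Multiplying (\ref{flat}) by $t_i$ and summing, we get
$$z(\theta+1)\tilde A_j=z\partial_jQ-[Q,\tilde A_j].$$
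Suppose that the parts of $\tilde A_j$ of degree less than $l$ in $t$ are independent of $z$. Then so is the part of degree $l$ of $[Q,\tilde A_j]$. By the equation it is divisible by $z$, so it vanishes. The equation now shows that the part of degree $l$ of $\tilde A_j$ is independent of $z$. Induction on $l$ ends the proof.
\end{proof}

\begin{lem}\label{conv}
Let $T$ be a formal morphism between holomorphic $(T)$-structures. If $T|_0$ converges, then $T$ converges.
\end{lem}

\begin{proof}
For $z\neq0$ the linear system (\ref{mor}) is regular and integrable. Let $T'$ be its solution with initial value $T|_0$. It is holomorphic on $U\times\{0<|z|<\delta\}$, for a polydisc $U$ and some $\delta>0$. Differentiating (\ref{mor}) expresses $z^{|\alpha|}\partial^\alpha T$ linearly through $T$, with holomorphic coefficients, and the same formula holds for $T'$. So $\partial^\alpha T'|_0$ is meromorphic at $z=0$, with Laurent series $\partial^\alpha T|_0$. This series has no pole. Hence the coefficients of the negative powers of $z$ in $T'$ vanish to infinite order at $t=0$, and are zero. Thus $T'$ is holomorphic, with Taylor series $T$.
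\end{proof}

\begin{prop}\label{coset}
Let $N$ be a Gevrey $(T)$-structure of rank $d$, and let $H$ be the group of restrictions to $t=0$ of its Gevrey gauge automorphisms. Consider the holomorphic $A$ for which there is a Gevrey $T$ with $A^T=N$. The map $A\mapsto[T|_0]$ is a bijection from their holomorphic gauge classes onto $GL_d(\C\{z\})\backslash GL_d(G_1)/H$.
\end{prop}

\begin{proof}
Another choice of $T$ multiplies $T|_0$ on the right by an element of $H$. A holomorphic gauge transformation of $A$ multiplies it on the left by a convergent matrix. So the map is well defined.

Suppose that $A^T=\tilde A^{\tilde T}=N$ and that the double cosets agree. After multiplying $T$ by an automorphism of $N$, we may assume that $(T\tilde T^{-1})|_0$ converges. By Lemma \ref{conv}, the gauge isomorphism $T\tilde T^{-1}$ between $\tilde A$ and $A$ is holomorphic.

Finally let $R\in GL_d(G_1)$. Proposition \ref{frame} gives a Gevrey $S$ with $S|_0=\Id$ such that $A:=(RNR^{-1})^S$ is holomorphic. Then $T=S^{-1}R$ satisfies $A^T=N$ and $T|_0=R$.
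\end{proof}

\subsection{Formal and Gevrey isomorphisms}

We call a $(T)$-structure of rank $d$ \emph{simple} at a point if some linear combination of the $A_i(0)$ has $d$ distinct eigenvalues there. The next lemma is classical.

\begin{lem}\label{diagonal}
A Gevrey $(T)$-structure which is simple at $0$ is Gevrey gauge isomorphic to one of the form $A_i=\diag(\partial_iu_1,\dots,\partial_iu_d)$, with $u_p\in\C\{t\}$. The formal endomorphisms of the latter are the diagonal matrices over $\C[[z]]$.
\end{lem}

\begin{proof}
After a linear change of coordinates and a conjugation we have $A_1=\Delta+B$, where $B(0)=0$ and $\Delta(t)$ is diagonal with distinct entries. We look for an off-diagonal $X$ and a diagonal $Y$ with $A_1^{\Id+X}=\Delta+Y$, that is,
$$[\Delta,X]-Y=XY-z\partial_1X-B(\Id+X).$$
The operator on the left has a tame inverse, so Lemma \ref{fix} gives a Gevrey solution.

Once $A_1$ is diagonal, the off-diagonal part $X'$ of any $A_j$ satisfies $z\partial_1X'+[A_1,X']=0$. Its lowest coefficient in $z$ commutes with $\Delta$, so $X'=0$. By (\ref{flat}) the diagonal entries now define closed forms $du_p+z\,dv_p$, with $v_p$ Gevrey. We apply $\diag(e^{-v_p})$ and obtain the first claim. The argument used for $X'$ also shows that an endomorphism is diagonal, and then (\ref{mor}) says that it is independent of $t$.
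\end{proof}

\begin{prop}\label{gev}
Let $A$ and $\tilde A$ be Gevrey $(T)$-structures which are simple at generic points. If $\tilde A=A^T$ for a formal $T$, then $\tilde A=A^S$ for a Gevrey $S$ with $S(0)=T(0)$.
\end{prop}

\begin{proof}
The structures are simple outside a hypersurface. So we can choose coordinates $(t',t_n)$, a small $\rho>0$, a polydisc $U'$ and a thin annulus $V$ around $\{|t_n|=\rho\}$ such that they are simple on $U'\times V$. By Lemma \ref{diagonal}, the Gevrey morphisms from $\tilde A$ to $A$ form a local system of free $G_1$-modules of rank $d$ on $U'\times V$, and a local basis is also a $\C[[z]]$-basis of the formal morphisms. Let $S_1,\dots,S_d$ be a basis on the universal cover. Write $S_p(t',\phi)$ for the value at $t_n=\rho e^{i\phi}$, $\phi\in\mathbb R$.

Let $c\in\C[[z]]^d$. The coefficients of $\sum c_pS_p$ are single valued and extend holomorphically to $U'\times\{|t_n|\leq\rho\}$ if and only if
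$$\sum_pc_p\bigl(S_p(t',\phi+2\pi)-S_p(t',\phi)\bigr)=0,\qquad
\sum_pc_p\int_0^{2\pi}S_p(t',\phi)e^{ij\phi}d\phi=0$$
for all $t'$, $\phi$ and $j\geq1$. These are linear equations for $c$ with coefficients in $G_1$. As $G_1$ is a discrete valuation ring, finitely many of them generate the others. The Smith normal form then shows that every solution in $\C[[z]]^d$ is a $\C[[z]]$-combination of solutions in $G_1^d$.

The matrix $T$ gives a solution $c$. Hence there is a solution $c'\in G_1^d$ with $c'\equiv c$ modulo $z$. The matrix $S=\sum c'_pS_p$ satisfies Gevrey estimates on $|t_n|=\rho$, and therefore near $0$ by the maximum principle. It satisfies (\ref{mor}) and $S(0)=T(0)$ by analytic continuation.
\end{proof}

\subsection{Normal forms in one variable}

Let $n=1$. Let $F\in\C\{t\}[y]$ be a Weierstrass polynomial of degree $d$ without multiple factors, $\Gamma$ the curve germ $\{F=0\}$, and $\mu$ its Milnor number. Let $C_F$ be the matrix of multiplication by $y$ on $\mathcal O_\Gamma$, in the basis $1,\dots,y^{d-1}$. Its centralizer is $Z=\C\{t\}[C_F]\cong\mathcal O_\Gamma$. Define
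$$\pi:M_d(\C\{t\})\to\C\{t\}^d,\qquad\pi(X)=\bigl(\mathrm{tr}(XC_F^i)\bigr)_{0\leq i<d}.$$
The first basis vector is cyclic for $C_F$ at each $t$. Hence $\pi$ is surjective, and $X\mapsto[C_F,X]$ is an isomorphism from the matrices with zero first column onto $\ker\pi$.

Let $\lambda_p$ be the roots of $F$ at $t\neq0$, and $\gamma_p$ the corresponding eigenvalues of $g\in Z$. Diagonalizing $C_F$, we find
\begin{equation}\label{trace}
\pi(\dot g)_i=\sum_p\lambda_p^i\dot\gamma_p.
\end{equation}
Thus $g\mapsto\pi(\dot g)$ is the differential $d:\mathcal O_\Gamma\to\omega_\Gamma$, where the dualizing module $\omega_\Gamma$ is identified by the trace with $\mathrm{Hom}_{\C\{t\}}(\mathcal O_\Gamma,\C\{t\}dt)$. By \cite[Section 1]{BG}, $\dim\omega_\Gamma/d\mathcal O_\Gamma=\mu$. We fix matrices $K_1,\dots,K_\mu$ whose images under $\pi$ give a basis of this cokernel, and write $a\cdot K=\sum a_jK_j$.

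If $F=y^2-t^r$ with $r\geq1$ and $g=g_0\Id+g_1C_F$, then
$$\pi(\dot g)=\bigl(2\dot g_0,\ t^{r-1}(rg_1+2t\dot g_1)\bigr),\qquad\pi(t^jE)=(0,t^j).$$
In this case we take for the $K_j$ the matrices $E,tE,\dots,t^{r-2}E$.

\begin{prop}\label{curve}
Let $A$ be a formal $(T)$-structure over $(\C,0)$ with $A(0)$ conjugate to $C_F$.

i) There is a unique $a\in\C[[z]]^\mu$ such that $A$ is formally gauge isomorphic to $C_F+z\,a\cdot K$. All formal gauge automorphisms of $A$ lie in $\C[[z]]^*\Id$.

ii) If $A$ is Gevrey, then $a\in G_1^\mu$ and the isomorphism can be chosen Gevrey.
\end{prop}

\begin{proof}
The {\bf first step} normalizes the coefficient of $z$. We may assume $A=C_F+zB$. For $h\in Z$, the gauge transformation $e^h$ adds $\pi(\dot h)$ to $\pi(B(0))$. The transformation $\Id+zX$ adds $[C_F,X]$ to $B(0)$. So we can arrange that $B=B_0+B'$, where $B_0=a(0)\cdot K$ for some $a(0)\in\C^\mu$, and $B'(0)=0$.

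The {\bf second step} constructs, on any small disc $U$, a tame right inverse of the operator
$$\mathcal L(g,X,b)=\dot g+[B_0,g]+[C_F,X]-b\cdot K,$$
where $g\in\mathcal O(U)[C_F]$, $X\in M_d(\mathcal O(U))$ and $b\in\C^\mu$. Choose an integer $l$ such that the inverse of the Vandermonde matrix $(\lambda_p^i)$ is $O(|t|^{-l})$. Given a matrix $Y$, write $\pi(Y)=q+t^{2l}h$, where $q$ is a polynomial of degree less than $2l$. Both $q$ and $h$ depend tamely on $Y$.

As $q$ varies in a finite dimensional space, we can choose $(g',b)$ linearly in $q$, holomorphic near $\overline U$, with $\pi(\dot g'-b\cdot K)=q$. Next define $\eta_p$ by $\sum_p\lambda_p^i\eta_p=t^{2l}h_i$. On $\tau U$ we have $|\eta_p|\leq c|t|^l|h|_\tau$. Let $\gamma_p(t)=\int_0^t\eta_p$, integrated along the ray, and let $g''$ be the polynomial in $C_F$ with eigenvalues $\gamma_p$. Monodromy permutes the pairs $(\lambda_p,\gamma_p)$, so $g''$ is single valued. It is bounded by $c'|h|_\tau$ on $\tau U\setminus\{0\}$, hence holomorphic. As $\dot\gamma_p=\eta_p$, a bound of the same kind holds for $\dot g''$ on the boundary of $\tau U$, uniformly in $\tau\geq1/2$, and therefore on $\tau U$.

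So $g=g'+g''$, $\dot g$ and $b$ depend tamely on $Y$, and $\pi(\dot g-b\cdot K)=\pi(Y)$ by (\ref{trace}). Also $\pi([B_0,g])=0$. Hence $Y-\dot g-[B_0,g]+b\cdot K=[C_F,X]$, with $X$ depending tamely on $Y$.

The {\bf third step} proves existence. The matrix $\Id+g+zX$ transforms $A$ into $C_F+z(a(0)+b)\cdot K$ if and only if
$$\mathcal L(g,X,b)=(g+zX)(b\cdot K)-z\dot X-z[B_0,X]-B'(\Id+g+zX).$$
By the second step and Lemma \ref{fix}, there is a solution which vanishes at $z=0$. It is Gevrey if $A$ is Gevrey.

It remains to prove uniqueness and the claim on automorphisms. Let $T$ transform $C_F+z\,a\cdot K$ into $C_F+z\,\tilde a\cdot K$. Then $T(0)$ is a unit of $Z$, so $T(0)=e^g$ with $g\in Z$. Multiply the coefficient of $z$ in (\ref{mor}) by $e^{-g}$ and apply $\pi$. This gives the case $k=0$ of the relation
\begin{equation}\label{uniq}
\pi\bigl(\dot g+(a(k)-\tilde a(k))\cdot K\bigr)=0.
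\end{equation}
This relation implies $a(k)=\tilde a(k)$ and $\pi(\dot g)=0$. By (\ref{trace}) the eigenvalues of $g$ are then constant. They coincide at $t=0$, so $g\in\C\,\Id$.

After multiplying $T$ by a scalar, we may therefore assume inductively that $T\equiv\Id$ and $a\equiv\tilde a$ modulo $z^k$, for some $k\geq1$. The coefficient of $z^k$ in (\ref{mor}) shows that $g:=T(k)$ lies in $Z$. The coefficient of $z^{k+1}$ gives (\ref{uniq}), and the induction continues. Thus $a=\tilde a$ and $T$ is scalar.
\end{proof}

\section{$(T)$-structures over $I_2(m)$}\label{secI}

\begin{thm}\label{I2}
Let $m\geq3$.

i) Let $A$ be a holomorphic $(T)$-structure over $I_2(m)$, with formal normal form (\ref{nfI}). Then $a\in G_1^{m-3}$, and $A^T=N_a$ for a Gevrey matrix $T$.

ii) The map $A\mapsto(a,[T|_0])$ is a bijection from the set of holomorphic gauge classes onto $G_1^{m-3}\times\mathcal X_{2,1}$.

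iii) Two such structures are holomorphically isomorphic if and only if their invariants are related by
\begin{equation}\label{action}
\bigl((a_j)_j,[R]\bigr)\mapsto\bigl((\lambda^{j+2}a_j)_j,[R\,\diag(1,\lambda)]\bigr)
\end{equation}
for some $\lambda$ with $\lambda^m=1$.
\end{thm}

\begin{proof}
Claim i) is Proposition \ref{curve} for $F=y^2-t^{m-2}$. By the same proposition, the Gevrey gauge automorphisms of $N_a$ form the group $G_1^*$. Proposition \ref{coset}, applied to $N_a$ for each $a\in G_1^{m-3}$, gives claim ii).

The pull-back of $A$ by $t\mapsto\lambda t$ is $\lambda A(\lambda t,z)$. If $A^T=N_a$ and $\lambda^m=1$, then $T(\lambda t,z)\diag(1,\lambda)$ transforms this pull-back into the matrix (\ref{nfI}) with coefficients $\lambda^{j+2}a_j$. This proves claim iii).
\end{proof}

\begin{rem}
For $m\geq4$ the formal normal form of a holomorphic $(T)$-structure can diverge. For instance $a_0=\sum k!z^k$ occurs. This answers the question in \cite[Remarks 8.3]{DH2}. A structure is holomorphically gauge isomorphic to its formal normal form exactly when $a$ converges and $[T|_0]=[\Id]$. This can fail for every $m\geq3$, as expected in \cite{DH1}. A structure with prescribed invariants is computed by the recursion (\ref{rec}).
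\end{rem}

\section{$(T)$-structures over $\mathcal N_2$}\label{secN}

By Theorem \ref{DH} ii), it is enough to classify the structures of each type $r\geq0$. Their Higgs field is nilpotent, but it becomes generically simple after a ramification $z=w^2$ and a shearing. This doubles the Gevrey order. For $r\leq1$ the normal form (\ref{nfN}) has no parameter $a$. For $r=0$ we denote it by $N=C_2+zE$.

\begin{thm}\label{N2}
i) Let $A$ be a holomorphic $(T)$-structure of type $r$ over $\mathcal N_2$, with formal normal form (\ref{nfN}). Then all $a_j$ lie in $G_2$, and $A^T=N_a$ for a matrix $T$ which is Gevrey of order $2$.

ii) For $r\geq1$, the map $A\mapsto(a,[T|_0])$ is a bijection from the set of holomorphic gauge classes of type $r$ onto $G_2^{r-1}\times\mathcal X_{2,2}$.

iii) For $r=0$, the map $A\mapsto X=T|_0\,N\,(T|_0)^{-1}$ is a bijection from the set of holomorphic gauge classes of type $0$ onto the set of $X\in M_2(G_2)$ with $X^2=z\,\Id$, modulo conjugation by $GL_2(\C\{z\})$.

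iv) Two structures of type $r\geq1$ are holomorphically isomorphic if and only if their invariants are related by (\ref{action}) with $\lambda^{r+2}=1$. For $r=0$ the corresponding relation is $X\mapsto\pm X$.
\end{thm}

\begin{proof}
Put $z=w^2$. For a matrix $Y(t,w)$ let $\iota Y=DY(t,-w)D$. We call $Y$ even if $\iota Y=Y$, and odd if $\iota Y=-Y$. For entries $\alpha,\beta,\gamma,\delta\in\C\{t,z]]$ define
\begin{align*}
A=\begin{pmatrix}z\alpha&z\beta\\\gamma&z\delta\end{pmatrix}&\ \mapsto\ A^\sharp=\begin{pmatrix}w\alpha&\beta\\\gamma&w\delta\end{pmatrix},\\
T=\begin{pmatrix}\alpha&z\beta\\\gamma&\delta\end{pmatrix}&\ \mapsto\ T^\flat=\begin{pmatrix}\alpha&w\beta\\w\gamma&\delta\end{pmatrix}.
\end{align*}
These maps are bijections onto the odd and the even matrices respectively. Gevrey order $2$ in $z$ corresponds to Gevrey order $1$ in $w$. With $\Sigma=\diag(w,1)$ we have $A^\sharp=w^{-1}\Sigma^{-1}A\Sigma$ and $T^\flat=\Sigma^{-1}T\Sigma$. Regarding $A^\sharp$ as a $(T)$-structure with parameter $w$, we obtain
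$$(A^T)^\sharp=(A^\sharp)^{T^\flat}.$$
If $A(0)$ and $A^T(0)$ are non-zero multiples of $C_2$, then $T(0)$ preserves the kernel of $C_2$, so $T^\flat$ is defined.

To prove claim i), we may assume $A=C_2+zfE$. Let $T$ be a formal matrix with $A^T=N_a$. The matrix $A^\sharp(0)$ has characteristic polynomial $y^2-t^r$, and
$$N_a^\sharp=A^\sharp(0)+w\sum_{j=0}^{r-2}wa_j(w^2)\,t^jE.$$
For $r\geq2$, Proposition \ref{curve} shows that $wa_j(w^2)$ is Gevrey in $w$, so $a_j\in G_2$. For every $r$, Proposition \ref{gev} now gives a Gevrey morphism $S$ from $N_a^\sharp$ to $A^\sharp$ with $S(0)=T^\flat(0)$. Both structures are odd, so $\iota S$ is also a morphism. The morphism $(S+\iota S)/2$ is even and Gevrey. It is invertible, since its value at $w=0$ is $T^\flat(0)$. This proves claim i).

Let $H\subset GL_2(G_2)$ consist of the restrictions to $t=0$ of the gauge automorphisms of $N_a$ of Gevrey order $2$. As in Proposition \ref{coset}, the class of $T|_0$ in $GL_2(\C\{z\})\backslash GL_2(G_2)/H$ is well defined. By Lemma \ref{conv}, this class and $a$ determine the holomorphic gauge class of $A$.

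We show that all values occur. Let $a_j\in G_2$ and $R\in GL_2(G_2)$ be given. Without changing the class of $R$ we may assume $R(0)=\Id$. Then $B=RN_aR^{-1}$ has $B(0)=C_2$, and $B^\sharp$ is odd and Gevrey. Apply Proposition \ref{frame} to $B^\sharp$. The two conditions which characterize the resulting matrix are preserved by $\iota$, so this matrix is even. Write it as $S^\flat$. Then $(B^S)^\sharp$ is odd and independent of $w$. Hence
$$A:=B^S=\gamma(t)C_2+z\beta(t)E$$
is holomorphic. The matrix $T=S^{-1}R$ is Gevrey of order $2$, and satisfies $A^T=N_a$ and $T|_0=R$.

For $r\geq1$, Proposition \ref{curve} i) applied to $N_a^\sharp$ gives $H=G_2^*$. Claim ii) follows.

For $r=0$ the matrix $N^\sharp$ is constant, with eigenvalues $\pm1$. By Lemma \ref{diagonal}, its endomorphisms are independent of $t$. So $H$ is the centralizer of $N$ in $GL_2(G_2)$. Let $X\in M_2(G_2)$ satisfy $X^2=z\,\Id$. As $z$ is not a square, $X$ has trace $0$ and determinant $-z$. So $X(0)$ is nilpotent and non-zero. Hence $X$ has a cyclic vector over $G_2$ and is conjugate to $N$. Claim iii) follows.

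Finally, $\det A^\sharp(0)=-f(0)$ is a gauge invariant. So the pull-back by $t\mapsto h(t)$ of a structure of type $r$ has invariant $\dot h^2h^r$. This equals $t^r$ if and only if $h(t)=\lambda t$ with $\lambda^{r+2}=1$. The computation in the proof of Theorem \ref{I2} iii) gives (\ref{action}). For $r=0$ we use in addition $DND=-N$. This proves claim iv).
\end{proof}

\begin{rem}
The exponent $r+2$ is also the correct one in the formal classification. It agrees with \cite[Lemma 13]{DH1}, whereas \cite[Theorem 21 ii)]{DH1} prints $r$.
\end{rem}

\section{$(T)$-structures in arbitrary dimension}\label{secH}

\subsection{The holomorphic classes in a formal class}

\begin{thm}\label{general}
Let $M$ be a generically semisimple germ of an $F$-manifold, of dimension $n$.

i) A formal gauge class of $(T)$-structures over $M$ contains a holomorphic structure if and only if it contains a Gevrey structure $N$.

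ii) In this case every holomorphic $A$ in the class satisfies $A^T=N$ for a Gevrey $T$. The map $A\mapsto[T|_0]$ is a bijection from the holomorphic gauge classes in the formal class onto $GL_n(\C\{z\})\backslash GL_n(G_1)/H$, with $H$ as in Proposition \ref{coset}.

iii) If $M$ is irreducible, then $H=G_1^*$. So this set is $\mathcal X_{n,1}$, for every $M$ and every $N$.
\end{thm}

\begin{proof}
A $(T)$-structure over $M$ is simple at generic points. Claims i) and ii) therefore follow from Propositions \ref{frame}, \ref{coset} and \ref{gev}.

Let $M$ be irreducible and let $T$ be a Gevrey endomorphism of $N$. Since $T(0)$ commutes with the Higgs field, it is multiplication by a vector field. By Lemma \ref{diagonal}, at generic points $T(0)$ is diagonalizable with locally constant eigenvalues. So its characteristic polynomial is independent of $t$. This polynomial has a single root $c$, because $T_0M$ is local. Hence $T(0)=c\,\Id$. Repeating the argument with $(T-c\,\Id)/z$, we find that $T\in G_1\Id$.
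\end{proof}

Over a semisimple germ, Lemma \ref{diagonal} shows that all holomorphic structures lie in one formal class, and that $H$ is the group of diagonal matrices. This covers the only reducible germ of dimension two.

\subsection{Dependence on the analytic spectrum}

To find the formal classes we use symplectic transformations of $T^*M$. Let $y=(y_1,\dots,y_n)$. Let $\hat W$ be the space $\C\{t,y,z]]$ with the product
$$P*Q=\sum_\alpha\frac{z^{|\alpha|}}{\alpha!}\,\partial_y^\alpha P\,\partial_t^\alpha Q,$$
and let $W$ be the subspace of Gevrey series. We use two known facts, see \cite{PS} and \cite[Section 1]{KS}. First, $W$ is a subring of $\hat W$. Second, for each germ $\chi$ of a symplectic automorphism of $(T^*\C^n,0)$ there is an automorphism $\Phi$ of the $\C$-algebra $\hat W$ which fixes $z$, satisfies $\Phi(W)=W$, and induces $\chi^*$ modulo $z$. It is called a quantized symplectic transformation.

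Let $I\subset\C\{t,y\}$ be an ideal such that $\C\{t,y\}/I$ is free of finite rank $d$ over $\C\{t\}$. We say that a $(T)$-structure \emph{belongs to $I$} if its matrices $A_i(0)$ are simultaneously conjugate to the multiplications by $y_i$ on this module. A \emph{quantization} of $I$ is a cyclic left module $\mathcal M$ over $W$ or $\hat W$, without $z$-torsion, such that $\mathcal M/z\mathcal M\cong\C\{t,y\}/I$. The next lemma is a variant of the finiteness theorem for microdifferential modules, see \cite{Ph}.

\begin{lem}\label{micro}
Letting $y_i$ act as $\nabla_i=z\partial_i+A_i$ defines an equivalence between the Gevrey $(T)$-structures belonging to $I$ and the quantizations of $I$ over $W$. The same holds for formal structures and $\hat W$. Formal gauge isomorphisms from a Gevrey structure to a formal one correspond to the $W$-linear maps which are bijective modulo $z$.
\end{lem}

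\begin{proof}
Let $\mathcal R$ be the ring of Gevrey series in $(t,z)$. We first define an action of $W$ on $\mathcal R^d$, by letting $P=\sum P_\alpha(t,z)y^\alpha$ act as $\sum P_\alpha\nabla^\alpha$. There are $c,\sigma>0$ with $\|P_\alpha\|_\epsilon\leq c\sigma^{-|\alpha|}$ for all small $U$ and $\epsilon$. The matrices $A_i(0)|_0$ commute and are nilpotent, so they have norm less than $\sigma/4$ for a suitable norm on $\C^d$. Shrinking first $U$ and then $\epsilon$, we get from (\ref{nagumo}) that $\nabla_i$ has norm at most $\sigma/2$ on $\mathcal B_\epsilon(U)^d$. So the series converges. In the formal case we apply this to the truncations modulo $z^l$. Only $\epsilon$ depends on $l$, so the coefficients of the sum have a common domain.

The $\nabla_i$ preserve $(t,z)^l\mathcal R^d$. On the graded pieces of this filtration they act by the nilpotent operators $z\partial_i+A_i(0)|_0$. So on each quotient $\mathcal R^d/(t,z)^l\mathcal R^d$ the series is finite, and the Leibniz rule shows that we have defined a module. By Nakayama's lemma it is cyclic, hence a quantization of $I$.

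This is the only action of $W$ which extends the actions of $\mathcal R$ and of the $y_i$. Indeed, $(t,z)^l\mathcal R^d$ is a submodule for any such action, because $P*t_j=t_j*P+z\partial_{y_j}P$. Moreover, for each $k$, every $P$ is a polynomial in $y$ modulo the left ideal generated by the $y^\alpha$ with $|\alpha|=k$. This determines the action on each quotient. The same argument shows that an $\mathcal R$-linear map commuting with the $y_i$ is $W$-linear, also when its target is a formal structure, and likewise over $\hat W$. This proves the claims on morphisms.

Conversely, let $\mathcal M=W\zeta$ be a quantization of $I$. Let $F_i(t,y_i)\in I$ be the characteristic polynomial of multiplication by $y_i$. It is a Weierstrass polynomial. Since $F_i\zeta\in zW\zeta$, there are $P_i\in W$ with $P_i(0)=F_i$ and $P_i\zeta=0$.

Take a small polydisc in $(t,y)$ on which the roots of each $F_i$ stay within a quarter of the radius in $y_i$. Successive Weierstrass divisions give $S=\sum q_i(S)F_i+q_0(S)$, where $q_0(S)$ has degree less than $d$ in each $y_i$. The Cauchy formula for the division shows that all $q_i$ are tame. Put
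$$\Theta(S)=\sum_{i=1}^n\bigl(q_i(S)*P_i-q_i(S)F_i\bigr).$$
We have $\|P_i-F_i\|_\epsilon=O(\epsilon)$ and $\|\partial_t^\alpha P_i/\alpha!\|_\epsilon\leq c^{|\alpha|+1}$. By (\ref{nagumo}), $\Theta$ has norm $O(\epsilon)$, so $1+\Theta$ is invertible for small $\epsilon$. In the formal case it is invertible because $\Theta$ raises the order in $z$. Hence every element of $W$ has the form $\sum q_i(S)*P_i+q_0(S)$, and $\mathcal M$ is finitely generated over $\mathcal R$.

Lifts of a $\C\{t\}$-basis of $\mathcal M/z\mathcal M$ generate $\mathcal M$, by Nakayama's lemma. As there is no $z$-torsion, the coefficients of any relation between them are divisible by all powers of $z$. So $\mathcal M\cong\mathcal R^d$. The commuting operators $y_i$ take the form $z\partial_i+A_i$, and $A$ belongs to $I$.
\end{proof}

Suppose that $I$ and $I'=\chi^*I$ are both as above. Twisting by $\Phi$ exchanges the quantizations of $I$ and of $I'$. By Lemma \ref{micro} we obtain a bijection between the formal gauge classes belonging to $I$ and those belonging to $I'$. It preserves the property of containing a Gevrey structure.

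\subsection{Spectra of embedding dimension at most $n+1$}

Let $M$ be irreducible and generically semisimple, of dimension $n$. Then $L$ has a single point $(0,p)$ over $0$. We move it to the origin, and accordingly replace $A_i$ by $A_i-p_i\Id$. The $(T)$-structures over $M$ become those belonging to the ideal $I$ of $L$.

Assume that $L$ has embedding dimension at most $n+1$. We recall a splitting argument from \cite{Gi}. If $n\geq2$, then $I$ contains a function with non-zero differential at $0$. In suitable symplectic coordinates this function is $y_n$. Its Hamiltonian flow preserves $L$, so $L$ is the product of the $t_n$-axis and a Lagrangian germ in $T^*\C^{n-1}$. Repeating this, we find a symplectic germ $\chi$ with
$$\chi^*I=I':=(F(t_1,y_1),y_2,\dots,y_n).$$
After a linear symplectic change of $(t_1,y_1)$, we may take for $F$ a Weierstrass polynomial without multiple factors. Let $\mu$ be its Milnor number, and fix $\Phi$ and the matrices $K_j$.

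For $a\in\C[[z]]^\mu$ let $N_a^M$ be the formal $(T)$-structure over $M$ which corresponds under $\Phi$ to $(C_F+z\,a\cdot K,0,\dots,0)$. If $a\in G_1^\mu$, we take it Gevrey.

\begin{thm}\label{plane}
Let $M$ be an irreducible generically semisimple germ of dimension $n$, whose analytic spectrum has embedding dimension at most $n+1$.

i) Every formal $(T)$-structure over $M$ is formally gauge isomorphic to $N_a^M$ for a unique $a\in\C[[z]]^\mu$.

ii) The formal class of $N_a^M$ contains a holomorphic structure if and only if $a\in G_1^\mu$.

iii) For a holomorphic $A$, choose a Gevrey $T$ with $A^T=N_a^M$. The map $A\mapsto(a,[T|_0])$ is a bijection from the set of holomorphic gauge classes over $M$ onto $G_1^\mu\times\mathcal X_{n,1}$.
\end{thm}

\begin{proof}
Let $A$ belong to $I'$. Then $A_i(0)=0$ for $i\geq2$. So the system $\partial_iT=-z^{-1}A_iT$, $i\geq2$, has no pole at $z=0$, and it is integrable by (\ref{flat}). Let $T$ be its solution which equals $\Id$ on the $t_1$-axis. If $A$ is Gevrey then so is $T$, since we can solve the system in the Banach algebra of series with $\sum|c_k|\epsilon^k/k!<\infty$.

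We have $A_i^T=0$ for $i\geq2$, and then $A_1^T$ depends only on $t_1$ and $z$. Morphisms between structures of this form also depend only on $t_1$ and $z$. So Proposition \ref{curve} classifies the formal structures belonging to $I'$. It also shows that a class contains a Gevrey structure exactly when $a\in G_1^\mu$. By Lemma \ref{micro} the same holds for $I$. This proves claim i), and Theorem \ref{general} gives claims ii) and iii).
\end{proof}

\begin{rem}
The assumption on the embedding dimension holds whenever $T_0M\cong\C[x]/(x^n)$. It also holds for the base spaces of the universal unfoldings of isolated hypersurface singularities, where $\mu=0$, and of boundary singularities, where $\mu=1$. It holds for the orbit spaces of all irreducible finite Coxeter groups as well. These spectra are described in \cite[Chapter 5]{He02}.
\end{rem}

\section{Non-existence of holomorphic normal forms}\label{secB}

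We give sets of $(T)$-structures the Borel structure defined by their Taylor coefficients. Let $E_1$ be the following equivalence relation on sequences $x=(x_j)_{j\geq1}$ in $\{0,1\}^{\mathbb N}$: two sequences are equivalent if they agree for all large $j$. Kechris and Louveau \cite{KL} proved that there is no Borel map to a Polish space with a continuous action of a Polish group under which $E_1$ is the preimage of the orbit relation.

\begin{thm}\label{borel}
Let $\mathcal C\neq\emptyset$ be the set of holomorphic structures in one formal gauge class. Assume that the base is an irreducible generically semisimple germ of dimension $n\geq2$, or that the base is $\mathcal N_2$ and the class has type $r\geq0$. There is no Borel map from $\mathcal C$ to a Polish space with a continuous action of a Polish group such that two structures are holomorphically gauge isomorphic exactly when their images lie in one orbit.

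In particular, no Borel rule assigns a unique normal form to each holomorphic gauge class in $\mathcal C$.
\end{thm}

\begin{proof}
Choose an injective map $(j,l)\mapsto k(j,l)\in\mathbb N$ with $k(j,l)\geq j$, and put
$$u_x=\sum_{j,l}x_{j,l}\,(jz)^{k(j,l)}.$$
The coefficient of $z^k$ is at most $k^k$, so $u_x\in zG_1\subset zG_2$. The series $u_x-u_{x'}$ converges if and only if $x$ and $x'$ are $E_1$-equivalent.

Let $R_u=\Id+uE_{12}$, where $E_{12}$ is the elementary matrix. Let $A_x\in\mathcal C$ be the structure constructed from $R=R_{u_x}$ in the proof of Proposition \ref{coset}, or of Theorem \ref{N2}. By (\ref{rec}), each Taylor coefficient of $A_x$ is a polynomial in finitely many coefficients of $u_x$. So $x\mapsto A_x$ is continuous. By \cite{KL}, it suffices to show that $R_u$ and $R_v$ lie in the same double coset if and only if $u-v$ converges.

If $u-v$ converges, the double cosets agree because $R_v=R_{v-u}R_u$. Conversely, suppose first that $H$ consists of scalars. Then $cR_{v-u}$ converges for some unit $c$. Its diagonal shows that $c$ converges, and hence so does $v-u$.

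It remains to consider type $0$. The eigenline of $R_uNR_u^{-1}$ for the eigenvalue $w=\sqrt z$ is spanned by the vector $(u+w,1)$. So if the double cosets agree, there is an invertible matrix with entries $\alpha,\beta,\gamma,\delta\in\C\{z\}$ such that
$$(v+w)\bigl(\gamma(u+w)+\delta\bigr)=\alpha(u+w)+\beta.$$
The odd and even parts in $w$ give
$$\gamma(u+v)=\alpha-\delta,\qquad v(\gamma u+\delta)+\gamma z=\alpha u+\beta.$$
If $\gamma=0$, then $v-u=\beta/\alpha$ converges. If $\gamma\neq0$, eliminating $v$ gives a non-trivial quadratic equation for $u$ with convergent coefficients. Then $u$ converges, and so does $v$.
\end{proof}

\end{document}
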